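\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}

\newtheorem*{main:main}{Theorem~\ref{thrm:main}}
\newtheorem*{main:lattices}{Corollary~\ref{cor:lattices}}
\newtheorem*{main:simple}{Corollary~\ref{cor:simple}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{^{-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
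\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Vbr}{V_{\operatorname{br}}}
\newcommand{\Pbr}{P_{\operatorname{br}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Quotients of the braided Thompson groups]{Quotients of the braided Thompson groups\\ with prescribed normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable bounded distributive lattice is the lattice of finitely normally generated proper normal subgroups of a quotient of the braided Thompson group $\Vbr$. Such a lattice can be inserted under any non-trivial normal subgroup of $\Vbr$ or $\Fbr$ lying in the pure braid kernel $\Pbr$. In particular the residually nilpotent group $\Pbr$ has $\Vbr$-invariant simple quotients containing any given countable group, and $\Vbr$ has continuum many quotients with exactly three normal subgroups. The proof rests on a form of small cancellation that can be iterated without acylindricity.
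\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The braided Thompson group $\Vbr$ of Brin \cite{brin07} and Dehornoy \cite{dehornoy06} and its pure version $\Fbr$ \cite{brady08} are extensions of Thompson's groups $V$ and $F$ by the same group $\Pbr$, a direct limit of pure braid groups. Both are finitely presented, and even of type $\mathrm{F}_\infty$ \cite{bux16}. Since $V$ is simple and $F$ is nearly so, one would like to know which normal subgroups the braiding creates, and how they are arranged.

Zaremsky \cite{zaremsky18} reduced this to a problem about $\Pbr$. He showed that $\Pbr$ contains every proper normal subgroup of $\Vbr$, and every normal subgroup of $\Fbr$ with non-abelian quotient. He also encoded the normal subgroups $N\le\Pbr$ by compatible sequences of normal subgroups of the pure braid groups, and built examples by deleting strands. In those examples $\Pbr/N$ is residually nilpotent. So is $\Pbr$ itself, a fact that Zhao \cite{zhao26} recently used to prove that $\Vbr$ and $\Fbr$ are Hopfian. These results leave open what the lattice of normal subgroups under $\Pbr$ looks like.

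We show that, under any given normal subgroup, it contains an interval of any prescribed shape from a large class. Recall that an \emph{ideal} of a lattice is a non-empty subset closed under finite joins and under passing to smaller elements. A lattice is \emph{bounded} if it has a least element $0$ and a greatest element $1$.

\begin{main:main}
Let $G$ be $\Vbr$ or $\Fbr$, and let $M\le\Pbr$ be a non-trivial normal subgroup of $G$. Let $D$ be a countable bounded distributive lattice with $0\ne1$, let $H$ be a countable group, and let $A\subseteq G\setminus\{1\}$ be finite. Then $G$ has a normal subgroup $N<M$, disjoint from $A$, such that:
\begin{enumerate}
\item every subgroup of $G/N$ normalized by $\Pbr/N$ either contains $M/N$, or else is contained in $M/N$ and is normal in $G/N$;
\item the normal subgroups of $G/N$ contained in $M/N$ form a lattice isomorphic to the lattice of ideals of $D$;
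\item $H$ embeds in $M/N$.
\end{enumerate}
\end{main:main}

For $M=\Pbr$ this accounts for all normal subgroups of $\Vbr/N$, and we get a characterization.

\begin{main:lattices}
A bounded distributive lattice is isomorphic to the lattice of finitely normally generated proper normal subgroups of some non-trivial quotient of $\Vbr$ if and only if it is countable.
\end{main:lattices}

The two-element lattice already gives normal subgroups unlike those of \cite{zaremsky18}.

\begin{main:simple}
For every countable group $H$ there is a normal subgroup $N<\Pbr$ of $\Vbr$, avoiding any given finite set of non-trivial elements, such that $\Pbr/N$ is simple and contains $H$. In particular $\Vbr$ has continuum many pairwise non-isomorphic quotients with exactly three normal subgroups.
\end{main:simple}

Two earlier results are close to ours. Horbez, Qing and Rafi \cite{horbez22} proved that the mapping class group of an infinite-type surface with a nondisplaceable finite-type subsurface has normal free subgroups and is SQ-universal, and that the same holds for many of its subgroups. Since $\Vbr$ embeds in such a group \cite{fournier24}, we do not regard the SQ-universality implied by (3) as new. Their construction does not determine the normal subgroups of the resulting quotients. Coulon and Fournier-Facio \cite{coulon23} obtained invariant simple quotients of normal subgroups of acylindrically hyperbolic groups, by iterating the small cancellation theorem of Hull \cite{hull16}. This is the model for Corollary~\ref{cor:simple}, but it does not apply here, since $\Vbr$ and $\Fbr$ have no acylindrically hyperbolic quotients at all \cite[Appendix~A]{hbc26}. We also mention that R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{ruzicka07} realized a larger class of distributive lattices as normal subgroup lattices, but of groups built for the purpose, rather than of quotients of a given group.

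Our proof has two parts. The first replaces acylindricity by the condition that anything coarsely preserving a long piece of the axis of a certain element must commute with that element. This is a variant of the tight elements of Cantat and Lamy \cite{cantat13} and of the WWPD elements of \cite{bestvina16}. We show that it yields small cancellation subgroups with generators in prescribed cosets, and that it survives in the corresponding quotients. For the latter we use the path bending technique of \cite{dahmani21,clay22} in a coned-off graph, as in \cite{abbott25}. The second part runs many such constructions side by side, one for each prime ideal of a growing finite sublattice of $D$. Relators added at one prime are taken from the kernels belonging to all larger primes, so the constructions do not interfere. The outcome is a general statement, Theorem~\ref{thrm:general}, which also applies to big mapping class groups (Corollary~\ref{cor:big}). We do not determine which non-distributive lattices occur, and we do not claim that our quotients are finitely presented.

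Section~\ref{sec:background} collects what we need about $\Vbr$ and $\Fbr$. In Section~\ref{sec:tight} we define tight actions and show that both groups have them. Section~\ref{sec:filling} proves that tight actions pass to suitable quotients, and Section~\ref{sec:lattices} proves the general theorem. Applications and questions are in Section~\ref{sec:quotients}.

\section{The braided Thompson groups}\label{sec:background}

\subsection{Definitions and models}

An element of $\Vbr$ is an equivalence class of triples $(T_-,b,T_+)$, where $T_\pm$ are finite rooted binary trees with the same number $n$ of leaves and $b\in B_n$ is a braid joining their leaves. The equivalence is generated by \emph{expansions}: replace a strand by two parallel strands, its \emph{clones}, and attach a caret at each end. Multiplication is given by $(T,b,T')(T',b',T'')=(T,bb',T'')$. The triples with pure $b$ form $\Fbr$.

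We also use a geometric model. Let $\mathfrak{C}\subseteq\R^2$ be the middle-thirds Cantor set, and surround its standard pieces by a self-similar family of nested round discs, one for each vertex of the infinite binary tree. A triple $(T_-,b,T_+)$ drags the discs at the leaves of one tree along $b$ to the discs at the leaves of the other, rescaling them but not rotating them. This embeds $\Vbr$ in the mapping class group $\Map(\R^2\setminus\mathfrak{C})$; see \cite{fournier24}.

\subsection{The kernel $\Pbr$}

For a tree $T$ with $n$ leaves, the triples $(T,p,T)$ with $p$ pure form a copy $PB_T$ of $PB_n$. The directed union of these copies is $\Pbr$. We have $\Vbr/\Pbr\cong V$ and $\Fbr=\Pbr\rtimes F$.

\begin{cit}[{\cite[Corollary~2.8]{zaremsky18}}]\label{cit:alt}
Every proper normal subgroup of $\Vbr$ lies in $\Pbr$.
\end{cit}

\begin{observation}\label{obs:centralizer}
The centralizer of $\Pbr$ in $\Vbr$ is trivial.
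\end{observation}

\begin{proof}
It is a proper normal subgroup, so it is the center of $\Pbr$. Represent a central element by a triple $(T,p,T)$ that has just been expanded. Then $p$ is a power of the full twist, and two of its strands are clones, with linking number zero. Hence $p=1$.
\end{proof}

Let $T_n$ be the all-right tree with $n$ leaves, let $\sigma_1,\sigma_2,\dots$ be the Artin generators, and set
$$t_0=(T_3,\sigma_1^4\sigma_2^{-2},T_3)\in\Pbr\text{.}$$

\begin{lemma}\label{lem:normal_gen}
The $\Vbr$-conjugates of $t_0$ generate $\Pbr$. Moreover $\Pbr$ is the normal closure in $\Fbr$ of finitely many of these conjugates.
\end{lemma}

\begin{proof}
Impose the relation $\sigma_2^2=\sigma_1^4$ on $B_3$. Then $\sigma_2^2$ becomes central, so it equals its conjugate $\sigma_1^2$, and hence $\sigma_1^2=1$. Thus the normal closure of $t_0$ contains $(T_3,\sigma_1^2,T_3)$, which equals $(T_n,\sigma_1^2,T_n)$ for all $n\ge3$. The first claim follows, since $\sigma_1^2$ normally generates $PB_n$ in $B_n$ and every $PB_T$ is conjugate to some $PB_{T_n}$. The second follows from the first, since $\Fbr$ is finitely generated and $F$ is finitely presented.
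\end{proof}

\section{Tight actions}\label{sec:tight}

\subsection{Projections}

Let $X$ be a connected Gromov hyperbolic graph, which we identify with its vertex set, and let $o$ be a base vertex. For $Y\subseteq X$ let $\pi_Y(p)$ be the set of points of $Y$ nearest to $p$. For vertices or sets of vertices $W,W'$ put $d_Y(W,W')=\diam(\pi_Y(W)\cup\pi_Y(W'))$. This satisfies the triangle inequality. The \emph{$\epsilon$-overlap} of two sets is the diameter of the intersection of their $\epsilon$-neighborhoods. An indexed family of uniformly quasiconvex sets is \emph{separated} if $\diam\pi_Y(Z)$ is bounded over all pairs $Y,Z$ with distinct indices. The following facts are standard; see for example \cite{bestvina15,dahmani17}.

\begin{cit}[Projections]\label{cit:projections}
For every family of uniformly quasiconvex sets there is $\theta$ such that, for all members $Y,Z$ and vertices $p,q$:
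\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $d_Y(p,q)\le d(p,q)+\theta$.
\item If $d_Y(p,q)>\theta$ then every geodesic from $p$ to $q$ passes within $\theta$ of every point of $\pi_Y(p)\cup\pi_Y(q)$.
\item For $\epsilon\ge\theta$, the number $\diam\pi_Y(Z)$ and the $\epsilon$-overlap of $Y$ and $Z$ differ by an amount bounded in terms of $\epsilon$ and $\theta$.
\end{enumerate}
If the family is separated then $\theta$ can be chosen so that also, for distinct $Y,Z$:
\begin{enumerate}[label=\textup{(P\arabic*)},start=4]
\item $\diam\pi_Y(Z)\le\theta$.
\item $\min\{d_Y(W,Z),d_Z(W,Y)\}\le\theta$ whenever $W$ is a vertex or a third member.
\item For given $p,q$, only finitely many members $Y$ have $d_Y(p,q)>\theta$.
\end{enumerate}
\end{cit}

By (P3), separation is unaffected by moving the members a uniformly bounded Hausdorff distance.

Let $G$ act on $X$ by automorphisms, and let $s\in G$ be loxodromic with stable translation length $\tau$. Then $d(o,s^no)-|n|\tau$ is bounded. By the Morse lemma, the orbit $C_G(s)o$ of the centralizer is at finite Hausdorff distance from the quasi-geodesic $\langle s\rangle o$.

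\subsection{Tight families}

Let $\T\subseteq G$ be a union of finitely many conjugacy classes of loxodromic elements, and choose a representative of each class. If $s=gtg\I$ with $t$ a representative, the \emph{axis} of $s$ is $\alpha_s=gC_G(t)o$. The axes are uniformly quasiconvex, and $g\alpha_s=\alpha_{gsg\I}$. In the notation for projections we write $s$ in place of $\alpha_s$.

\begin{definition}[Tight action]\label{def:tight}
We call $\T$ a \emph{tight family} if $(\alpha_s)_{s\in\T}$ is separated. We call $(G,X,\T)$ a \emph{tight action} if, in addition, $\T$ is non-empty, $C_G(\T)=\{1\}$, and $G$ has a generating set whose elements move $o$ a uniformly bounded distance.
\end{definition}

The last condition holds if $G$ is finitely generated or acts coboundedly. The centralizer of an individual element of $\T$ is allowed to be large. In this subsection and the next, $(G,X,\T)$ is a tight action and $P=\langle\T\rangle$.

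\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The action of $G$ on $X$ is faithful.
\item If $u\ne s$ lie in $\T$ then the elements $s_n=u^nsu^{-n}$ are pairwise distinct, and $d_u(s,s_n)\to\infty$.
\item No non-trivial subgroup $L\le G$ normalized by $P$ centralizes an element of $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct elements of $\T$ have distinct axes, so an element acting trivially centralizes $\T$. This gives (a). Part (b) holds because $\pi_u(s_n)=u^n\pi_u(s)$ and $\pi_u(s)$ is bounded.

For (c), suppose $L$ centralizes $s\in\T$. Let $h\in L$ and $u\in\T\setminus\{s\}$, and put $u'=huh\I$. Since $P$ normalizes $L$, the element $h$ commutes with every $s_n$. Hence $u'\ne s_n$ and $d_{u'}(s,s_n)=d_u(s,s_n)\to\infty$. If $u'\ne u$ then $d_u(u',s_n)>\theta$ for large $n$, so $d_{u'}(u,s_n)\le\theta$ by (P5), which is a contradiction. Thus $h$ centralizes $\T$, and $h=1$.
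\end{proof}

\subsection{Tight subgroups}

Let $E\le G$ be a non-trivial finitely generated free subgroup whose orbit map is a quasi-isometric embedding. Put $\widetilde E=E\,C_G(E)$ and $Y=\widetilde Eo$. Since $C_G(E)$ centralizes a loxodromic element of $E$, the set $Y$ is at finite Hausdorff distance from $Eo$, and so is quasiconvex. We call $E$ a \emph{tight subgroup} if the translates $gY$, indexed by $G/\widetilde E$, together with the axes $\alpha_s$ for $s\in\T$, form a separated family.

\begin{proposition}[Tight subgroups in prescribed cosets]\label{prop:tight_subgroups}
Let $L$ be a non-trivial normal subgroup of $P$, and let $g\in P$. Then there is a tight subgroup $E$ with a free basis $x,y$ such that $x\in gL$ and $y\in L$. Moreover, $C_G(E)$ centralizes some element of $\T$.
\end{proposition}

\begin{proof}
Write $g=u_1^{\epsilon_1}\cdots u_k^{\epsilon_k}$ with $k\ge1$, $u_i\in\T$ and $\epsilon_i=\pm1$. By Lemma~\ref{lem:basic}(c), each $u_i$ has an $L$-conjugate $u_i'\ne u_i$. The elements $u_i^nu_i'u_i^{-n}$ are then infinitely many conjugates of $u_i$ lying in $u_iL$. From these choose $v_{i1},\dots,v_{i4}$, in such a way that all $4k$ \emph{letters} $v_{ij}$ are distinct. Set
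$$x=\prod_{i=1}^k v_{i1}^{m_i}v_{i2}^{2m_i}v_{i3}^{4m_i}v_{i4}^{\epsilon_i-7m_i}\qquad\text{and}\qquad y=\prod_{i=1}^k v_{i2}^{n_i}v_{i1}^{2n_i}v_{i4}^{4n_i}v_{i3}^{-7n_i}\text{.}$$
For any choice of the $m_i$ and $n_i$ we have $x\in gL$ and $y\in L$.

Let $\theta$ be the constant for the family of axes. Let $\kappa$ bound $d(o,\alpha_v)$ and $d_v(o,v')$ for all letters $v\ne v'$. Fix $\lambda$ much larger than $\theta$ and $\kappa$. Call $d(o,v^mo)$ the \emph{length} of $v^m$. Taking $1\ll m_1\ll\dots\ll m_k\ll n_1\ll\dots\ll n_k$, we arrange that the $8k$ displayed \emph{syllables} and their squares have length greater than $\lambda$, and that the lengths of any two syllables differ by more than $\lambda$.

Let $\mathbb{T}$ be the Cayley tree of the abstract free group on $x,y$, with each edge subdivided into $4k$ \emph{segments}, one for each syllable. Map the vertices of $\mathbb{T}$ equivariantly to $X$, so that each segment joins $wo$ to $wv^mo$ for its syllable $v^m$ and the appropriate prefix $w$. Give this segment the \emph{label} $wvw\I\in\T$. The segments at a vertex $wo$ have labels $wvw\I$ for distinct letters $v$. We use the same notation for vertices of $\mathbb{T}$ and for their images.

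\smallskip
\emph{Step 1: projections of paths.} Let $p_0,\dots,p_r$ be a reduced path in $\mathbb{T}$, let $s_j$ be the label of $[p_{j-1},p_j]$, and put $C=5\theta+2\kappa$. We claim:
\begin{enumerate}[label=(\roman*)]
\item $\pi_{s_j}(p_i)$ lies within $C$ of $p_{j-1}$ if $i<j$, and within $C$ of $p_j$ if $i\ge j$;
\item $d_s(p_0,p_r)\le C$ for all $s\in\T\setminus\{s_1,\dots,s_r\}$.
\end{enumerate}
Since we may pass to subpaths and reverse them, for (i) it is enough to show that $d_{s_j}(p_0,p_{j-1})\le\theta+\kappa$. This is clear for $j=1$. If it holds for $j$, then
$$d_{s_j}(p_0,s_{j+1})\ge(\lambda-2\kappa)-(\theta+\kappa)-\kappa>\theta\text{.}$$
So $d_{s_{j+1}}(p_0,s_j)\le\theta$ by (P5), and $d_{s_{j+1}}(p_0,p_j)\le\theta+\kappa$ as required.

For (ii), note that $d_{s_j}(p_0,p_r)>2\theta$ by (i). So one of $d_{s_j}(p_0,s)$ and $d_{s_j}(p_r,s)$ exceeds $\theta$, and by (P5) one of $d_s(p_0,s_j)$ and $d_s(p_r,s_j)$ is at most $\theta$. Consecutive terms of the sequence $p_0,s_1,\dots,s_r,p_r$ come within $2\kappa$ of each other in $X$, so by (P1) and (P4) their $d_s$-distance is at most $3\theta+2\kappa$. Some term with $d_s$-distance at most $\theta$ from $p_0$ is followed by one with $d_s$-distance at most $\theta$ from $p_r$, and (ii) follows.

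By (i) and (P1), distinct vertices of $\mathbb{T}$ are at distance at least $\lambda-2C-\theta$ in $X$. By (i) and (P2), a geodesic from $p_0$ to $p_r$ passes within $C+\theta$ of every $p_j$. Hence $d(p_0,p_r)\ge r$. So $E=\langle x,y\rangle$ is free on $x,y$, and its orbit map is a quasi-isometric embedding. Also, (i) and (ii) bound $\diam\pi_s(Eo)$ uniformly over $s\in\T$. By (P3) and equivariance, it remains to compare $Y$ with its own translates.

\smallskip
\emph{Step 2: overlaps.} Let $Q$ be the centralizer of the set of letters, so $Q\le C_G(E)$. We show that if $\diam\pi_Y(hY)$ is large enough then $h\in EQ$. By (P3) there is $\epsilon$, independent of $h$, and there are $a,b,a',b'\in Eo$ with $d(ha,a')\le\epsilon$, $d(hb,b')\le\epsilon$ and $d(a,b)$ as large as we please. So the path from $a$ to $b$ in $\mathbb{T}$ contains a whole edge, with vertices $q_0,\dots,q_{4k}$, all at distance greater than $\epsilon+\theta+C$ from $a$ and $b$. After multiplying $h$ on the right by an element of $E$, and possibly swapping $a$ and $b$, we may assume that $q_0=o$, that the edge reads $x$ or $y$, and that $a$ is on the side of $q_0$.

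Let $s_j$ be the label of $[q_{j-1},q_j]$, and put $s_j'=hs_jh\I$. By (i), $a$ and $b$ are farther than $\epsilon+\theta$ from the axis of $s_j$. So (P2) gives $d_{s_j'}(ha,a')\le\theta$ and $d_{s_j'}(hb,b')\le\theta$. Thus $\pi_{s_j'}(a')$ and $\pi_{s_j'}(b')$ lie within $C+\theta$ of $hq_{j-1}$ and $hq_j$ respectively. By (ii), $s_j'$ labels a segment on the path from $a'$ to $b'$. By (i), the endpoints of that segment lie within $C'=2C+\theta$ of $hq_{j-1}$ and $hq_j$. Its length therefore differs from that of $[q_{j-1},q_j]$ by at most $2C'<\lambda$, so the two segments belong to the same syllable. In other words it equals $f_j[q_{j-1},q_j]$ for some $f_j\in E$, and $c_j=f_j\I h$ commutes with $s_j$.

Up to an error of $C'$, the element $c_j$ either fixes $q_{j-1}$ and $q_j$ or swaps them. Write $q_j=s_j^mq_{j-1}$. In the case of a swap, $c_jq_j=s_j^mc_jq_{j-1}$ would be within $C'$ of both $q_{j-1}$ and $s_j^{2m}q_{j-1}$, which are more than $\lambda$ apart. So there is no swap. For $1\le j<4k$ it follows that $hq_j$ is within $C'$ of both $f_jq_j$ and $f_{j+1}q_j$. These vertices of $\mathbb{T}$ must then coincide, so $f_j=f_{j+1}$. Hence $f_1\I h$ commutes with $s_1,\dots,s_{4k}$. Each $s_j$ is the $j$th letter of the edge conjugated by a word in the earlier letters, so the $s_j$ generate the same subgroup as the letters. Thus $h\in EQ\le\widetilde E$, and $E$ is tight.

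Finally, every $h\in C_G(E)$ preserves $Y$, so lies in $EQ$. Since $E$ has trivial center, $C_G(E)=Q$.
\end{proof}

\begin{corollary}\label{cor:noncommuting}
If $K\le P$ and $L\le G$ are non-trivial subgroups normalized by $P$, then $[K,L]\ne\{1\}$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:tight_subgroups} gives $E\le K$ whose centralizer centralizes an element of $\T$. By Lemma~\ref{lem:basic}(c), $L$ does not centralize $E$.
\end{proof}

\subsection{Tight actions of $\Vbr$ and $\Fbr$}\label{sec:tight_examples}

Let $S$ be a connected orientable surface, and let $\Sigma\subseteq S$ be a connected finite-type subsurface that carries pseudo-Anosov maps. Assume $\Sigma$ is \emph{nondisplaceable}, meaning that it meets all of its images under homeomorphisms of $S$. Write $\mathcal{C}(\Sigma)$ for its curve graph, which as usual means the Farey graph in the lowest complexity. Let $\widehat\Sigma$ be $\Sigma$ with its boundary components capped by punctured discs. The stabilizer of $\Sigma$ maps to $\Map(\widehat\Sigma)$, say by $g\mapsto\hat g$, and elements of the kernel can be represented by maps that are the identity on $\Sigma$.

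\begin{cit}[{\cite[Sections~4 and~5]{bestvina15}, \cite[Section~2]{horbez22}}]\label{cit:bbf}
The group $\Map(S)$ acts coboundedly on a hyperbolic graph $X$ containing an equivariant, separated family of uniformly quasi-isometrically embedded copies of the graphs $\mathcal{C}(\Sigma')$, where $\Sigma'$ ranges over the isotopy classes of translates of $\Sigma$.
\end{cit}

\begin{lemma}\label{lem:pA_tight}
Let $t\in\Map(S)$ be supported on $\Sigma$, with $\hat t$ pseudo-Anosov. Suppose that whenever $g$ stabilizes $\Sigma$ and $\hat g$ preserves the pair of fixed points of $\hat t$ in $\partial\mathcal{C}(\Sigma)$, we have $\hat g\in\langle\hat t\rangle$. Then the conjugacy class of $t$ is a tight family for the action on $X$.
\end{lemma}

\begin{proof}
The element $t$ is loxodromic, and $\alpha_t$ lies in a bounded neighborhood of $\mathcal{C}(\Sigma)$. Suppose $\alpha_t$ and $g\alpha_t$ have sufficiently large overlap. Then $g\Sigma=\Sigma$ by separation, and a quasi-axis of $\hat t$ in $\mathcal{C}(\Sigma)$ has large overlap with its $\hat g$-translate. Pseudo-Anosov maps are WPD, so $\hat g$ preserves the fixed pair of $\hat t$; see \cite{bestvina02} and \cite[Section~6.1]{dahmani17} (for the Farey graph this is classical). Hence $\hat g=\hat t^{\,j}$ for some $j$. Then $t^{-j}g$ is the identity on $\Sigma$, so $g$ commutes with $t$.
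\end{proof}

\begin{proposition}\label{prop:Vbr_tight}
Each of $\Vbr$ and $\Fbr$ has a tight action whose tight family generates $\Pbr$.
\end{proposition}

\begin{proof}
Let $S=\R^2\setminus\mathfrak{C}$, and let $\Sigma$ be the complement of the three open discs at the leaves of $T_3$. It contains a neighborhood of the only isolated end of $S$, so it is nondisplaceable, and $t_0$ is supported on it. The stabilizer of $\Sigma$ fixes that end, so its image in $\Map(\widehat\Sigma)$ lies in $B_3/Z(B_3)\cong\PSL_2(\Z)$. Here $\sigma_1$ and $\sigma_2\I$ become $\mathsf{U}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf{L}=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so $\hat t_0=\mathsf{U}^4\mathsf{L}^2$.

Hyperbolic conjugacy classes in $\PSL_2(\Z)$ correspond bijectively to positive cyclic words involving both $\mathsf{U}$ and $\mathsf{L}$. So $\hat t_0$ is not a proper power, and is not conjugate to its inverse, whose class is that of $\mathsf{U}^2\mathsf{L}^4$. The stabilizer of its fixed pair is infinite cyclic or infinite dihedral, hence equals $\langle\hat t_0\rangle$. Thus Lemma~\ref{lem:pA_tight} applies to $t_0$.

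For $G=\Vbr$ let $\T$ be the conjugacy class of $t_0$. For $G=\Fbr$ let $\T$ be the union of the $\Fbr$-classes of the finitely many conjugates from Lemma~\ref{lem:normal_gen}. In either case $\T$ is a tight family generating $\Pbr$, its centralizer is trivial by Observation~\ref{obs:centralizer}, and $G$ is finitely generated.
\end{proof}

\section{A filling result}\label{sec:filling}

In this section we show that tight actions survive when a deep normal subgroup of a tight subgroup is killed. This is what allows us to iterate.

\begin{theorem}[Filling]\label{thrm:filling}
Let $(G,X,\T)$ be a tight action, let $E$ be a tight subgroup, and let $A\subseteq G\setminus\{1\}$ be finite. There is a finite set $\Omega\subseteq E\setminus\{1\}$ with the following property. If $R$ is a normal subgroup of $E$ disjoint from $\Omega$, and $N$ is its normal closure in $G$, then $N\cap E=R$, $N\cap A=\emptyset$, and $G/N$ has a tight action whose tight family is the image of $\T$.
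\end{theorem}

We use two results from the literature.

\begin{cit}[Coning off; {\cite[Section~2]{kapovich14}}]\label{cit:cone}
Let $\widehat X$ be obtained from a hyperbolic graph $X$ by adding, for each member $Z$ of a family of uniformly quasiconvex sets, a vertex $v_Z$ adjacent to all vertices of $Z$. Then $\widehat X$ is hyperbolic. Moreover there is $\eta$ such that a geodesic of $X$ and a geodesic of $\widehat X$ with the same endpoints are at Hausdorff distance at most $\eta$ in $\widehat X$.
\end{cit}

\begin{cit}[Shortening; {\cite[Proposition~3.2]{clay22}}]\label{cit:shorten}
Let $G$ act on a set $\mathbb{Y}$. For $v\in\mathbb{Y}$ let $d_v$ be a symmetric non-negative function on pairs in $\mathbb{Y}\setminus\{v\}$ satisfying the triangle inequality, with $d_{gv}(gu,gw)=d_v(u,w)$. Suppose there is a constant $\vartheta$ such that always $\min\{d_v(u,w),d_w(u,v)\}\le\vartheta$ and $\{v\mid d_v(u,w)>\vartheta\}$ is finite. Then the following holds for all sufficiently large $\ell$.

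Let $R_v$ be subgroups fixing $v$, with $gR_vg\I=R_{gv}$ and with $d_v(u,ru)\ge\ell$ for all $u\ne v$ and $1\ne r\in R_v$. Let $N$ be the subgroup they generate. Then there is a \emph{complexity} function from $N$ to a well-ordered set such that, whenever $n\in N$ and $nu\ne u$, there are $v\in\mathbb{Y}$ and $r\in R_v$ for which $rn$ has smaller complexity than $n$, and either $v\in\{u,nu\}$ or $d_v(u,nu)>\ell/10$.
\end{cit}

\begin{proof}[Proof of Theorem~\ref{thrm:filling}]
Let $\Y$ be the family of translates of $Y=\widetilde Eo$, and let $\theta$ be the constant for the separated family consisting of $\Y$ and the axes. Let $\widehat X$ be obtained by coning off $\Y$ (but not the axes), and write $\hat d$ for its metric. Extend the functions $d_Z$, for $Z\in\Y$, and $d_s$, for $s\in\T$, to vertices of $\widehat X$ by treating $v_{Z'}$ as the set $Z'$. We leave $d_Z$ undefined at $v_Z$. By (P1) and (P4), these functions are at most $\theta+1$ on adjacent vertices. In particular
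\begin{equation}\label{eqn:lipschitz}
d_s(u,w)\le(\theta+1)(\hat d(u,w)+1)\text{.}
\end{equation}

\smallskip
\emph{Step 1: geodesics missing a cone point.} Put $\rho=\eta+\theta+1$ and $\beta_0=(2\rho+8)(\theta+1)$. We claim that $d_Z(u,w)\le\beta_0$ if some geodesic $\gamma$ of $\widehat X$ from $u$ to $w$ misses $v_Z$.

The part of $\gamma$ between its first and last vertices within $\rho$ of $v_Z$ has at most $2\rho$ edges. After discarding these and at most six more edges, we are left with at most two geodesics that have endpoints in $X$ and avoid the $\rho$-ball about $v_Z$. The endpoints $p,q$ of such a geodesic satisfy $d_Z(p,q)\le\theta$. Otherwise, by (P2), a geodesic of $X$ from $p$ to $q$ would pass within $\theta+1$ of $v_Z$, contradicting Citation~\ref{cit:cone}. Each discarded edge contributes at most $\theta+1$, and the claim follows.

\smallskip
\emph{Step 2: the choice of $\Omega$.} For $a\in A$ choose $p_a\in X$ moved by $a$, using Lemma~\ref{lem:basic}(a). Let $\mu\ge2$ bound the numbers $d(p_a,ap_a)$, and also $d(o,zo)$ for all $z$ in a generating set of $G$. Put $\beta=\max\{\beta_0,\mu+\theta\}$. Call a pair $p,q\in X$ \emph{thin} if $d_Z(p,q)\le\beta$ for all $Z\in\Y$. Pairs at distance at most $\mu$ are thin, and so are pairs lying on a common axis.

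Let $\mathbb{Y}$ be the vertex set of $\widehat X$, with $d_{v_Z}=d_Z$, and $d_p=0$ for $p\in X$. By (P4)--(P6), the hypotheses on $\mathbb{Y}$ in Citation~\ref{cit:shorten} hold with $\vartheta=3\theta$. Take $\ell\ge40\beta$ large enough for that citation, and let $\Omega$ be the finite set of non-trivial $f\in E$ with $d(o,fo)<\ell$.

Let $R$ and $N$ be as in the statement. Since $R$ is normal in $\widetilde E$, we may attach the subgroup $R_{gY}=gRg\I$ to the cone point of $gY$. To vertices of $X$ we attach the trivial subgroup. If $1\ne r\in R$ and $u\ne v_Y$, choose $eo\in\pi_Y(u)$ with $e\in\widetilde E$. Then $d_Y(u,ru)\ge d(o,e\I re\,o)\ge\ell$. So the citation applies. The element $r$ that it provides is necessarily non-trivial, so we obtain:
\begin{itemize}
\item[($*$)] If $p\in X$, $n\in N$ and $np\ne p$, then there are $Z\in\Y$ and $r\in R_Z$ such that $d_Z(p,np)>4\beta$ and $rn$ has smaller complexity than $n$.
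\end{itemize}
In particular:
\begin{itemize}
\item[($**$)] Two points of $X$ in the same $N$-orbit that are joined by a chain of at most four thin pairs are equal.
\end{itemize}
This gives $N\cap A=\emptyset$. It also shows that $N$ acts freely on $X$. Indeed, the action is faithful and $X$ is connected, so a non-trivial $n\in N$ with a fixed vertex would fix one end of some edge and move the other end $p$. Then $0<d(p,np)\le2$, contradicting ($**$).

Suppose $n\in N$ and $no\in Y\setminus\{o\}$. By (P4), the set $Z$ given by ($*$) must be $Y$, so $r\in R$ and $rno\in Y$. By induction on complexity, $no\in Ro$. Since $N$ acts freely, we conclude that $N\cap E=R$.

\smallskip
\emph{Step 3: lifting polygons.} Let $\overline X=\widehat X/N$, with metric $\bar d$. The quotient map is $1$-Lipschitz, paths lift, and lifts of geodesics are geodesics. Consider a closed path in $\overline X$, based at the image of some $p\in X$, that consists of at most four sides. Suppose each side is either a \emph{geodesic side}, that is, a geodesic of $\overline X$, or a \emph{thin side}, that is, the image of a given path in $\widehat X$ whose endpoints form a thin pair. We claim that there is a closed lift in which each thin side lifts to an $N$-translate of its given path.

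Among all lifts that start at $p$ and treat the thin sides in this way, and all $n\in N$ such that the lift ends at $np$, choose these so that $n$ has least complexity. Suppose $np\ne p$, and take $Z$ and $r$ from ($*$). If $v_Z$ lay on no geodesic side, Step~1 would give $d_Z(p,np)\le4\beta$. So $v_Z$ lies on a geodesic side. Applying $r$ to the part of the lift after $v_Z$ gives a lift of the same kind ending at $rnp$. This contradiction proves the claim.

Every non-degenerate geodesic triangle in $\overline X$ contains the image of a vertex of $X$, and subdividing there gives four geodesic sides. So geodesic triangles lift to geodesic triangles, and $\overline X$ is hyperbolic. Applying the claim to bigons, we also get $\bar d(\bar p,\bar q)=\hat d(p,q)$ for every thin pair $p,q$.

\smallskip
\emph{Step 4: the image of $\T$ is a tight family.} Let $s\in\T$. For $p,q\in\alpha_s$, Step~3 and \eqref{eqn:lipschitz} give
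$$d(p,q)\le(\theta+1)(\bar d(\bar p,\bar q)+1)\text{.}$$
So $\bar s$ is loxodromic on $\overline X$, and the image $\bar\alpha_s$ of $\alpha_s$ is at finite Hausdorff distance from an axis of $\bar s$. This distance is uniform in $s$, since there are finitely many conjugacy classes.

Fix $\epsilon$, and suppose that $p,q\in\alpha_s$ and $p',q'\in\alpha_{s'}$ satisfy $\bar d(\bar p,\bar p')\le\epsilon$ and $\bar d(\bar q,\bar q')\le\epsilon$. Lift the quadrilateral with thin sides from $p$ to $q$ and from $q'$ to $p'$. This gives $n\in N$ with $\hat d(p,np')\le\epsilon$ and $\hat d(q,nq')\le\epsilon$. By \eqref{eqn:lipschitz},
$$d_s(np',nq')\ge\bar d(\bar p,\bar q)-2(\theta+1)(\epsilon+1)\text{.}$$
If the right side exceeds $\theta$, then (P4) forces $ns'n\I=s$. Hence the axes of distinct elements of the image of $\T$ have uniformly bounded overlap, as required. If $\bar s=\bar s'$ then $\bar\alpha_s$ and $\bar\alpha_{s'}$ are at finite Hausdorff distance, so we have also shown that $s$ and $s'$ are then conjugate by an element of $N$.

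\smallskip
\emph{Step 5: the centralizer.} Suppose the image of $c\in G$ centralizes the image of $\T$. By the last sentence of Step~4, for each $s\in\T$ we can choose $c_s\in Nc$ commuting with $s$. Fix a class representative $t\in\T$, so that $o\in\alpha_t$. Let $g\in G$, let $z$ be one of the generators from Step~2, and put $s=gtg\I$ and $s'=(gz)t(gz)\I$. Consecutive terms of
$$c_sgo,\quad go,\quad gzo,\quad c_{s'}gzo,\quad c_{s'}go$$
form thin pairs, and the first and last terms are in the same $N$-orbit. By ($**$) and freeness, $c_s=c_{s'}$. It follows that $c_s=c_t$ for every conjugate $s$ of $t$. The centralizer of the conjugacy class of $t$ is a normal subgroup centralizing $t$, so it is trivial by Lemma~\ref{lem:basic}(c). Thus $c_t=1$ and $c\in N$.

Finally, the images of the generators of $G$ move $\bar o$ a bounded distance. So the action of $G/N$ on $\overline X$ is tight.
\end{proof}

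\section{Prescribing normal subgroups}\label{sec:lattices}

Fix a tight action $(G,X,\T)$ and put $P=\langle\T\rangle$.

\subsection{Admissible subgroups}

Call a normal subgroup $N$ of $G$ \emph{admissible} if $G/N$ has a tight action whose tight family is the image of $\T$. The trivial subgroup is admissible.

\begin{observation}[Admissible subgroups are prime]\label{obs:prime}
Let $N$ be admissible, let $K\le P$ be normal in $G$, and let $L\le G$ be normalized by $P$. If $K\not\le N$ and $L\not\le N$ then $K\cap L\not\le N$.
\end{observation}

\begin{proof}
We have $[K,L]\le K\cap L$. Apply Corollary~\ref{cor:noncommuting} in $G/N$.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $N$ be admissible, let $A\subseteq G\setminus N$ be finite, and let $K\le P$ be normal in $G$ with $K\not\le N$. There is an admissible $N'$, with $N\le N'\le NK$ and $N'\cap A=\emptyset$, that satisfies whichever one of the following we choose.
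\begin{enumerate}[label=\textup{(\alph*)}]
\item $N'\ne N$, and a given countable group $H$ embeds in $KN'/N'$.
\item $g\in(K\cap L)N'$, for a given $g\in K$ and a given subgroup $L\not\le N$ normalized by $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $G/N$, and write bars for images. In each case we pick a tight subgroup $E=\langle x,y\rangle\le\overline K$, take $\Omega$ from Theorem~\ref{thrm:filling}, and find a normal subgroup $R$ of $E$ avoiding $\Omega$. Then $N'$ is the preimage of the normal closure of $R$.

(a) Take any $E\le\overline K$ given by Proposition~\ref{prop:tight_subgroups}. Enlarging $H$, we may assume it has torsion. Let $h_1,h_2,\dots$ be non-trivial generators of $H$. For large $m$, the relations
$$h_i=xy^{mi+1}xy^{mi+2}\cdots xy^{mi+m}$$
satisfy $C'(1/6)$ over the free product $H*\langle x\rangle*\langle y\rangle$. By classical small cancellation \cite[Chapter~V, Sections~9 and~10]{lyndon77}, $H$ embeds in the quotient, and if $m$ is large enough then no element of $\Omega$ dies there. The quotient is generated by $x$ and $y$, so it has the form $E/R$, and $R\ne\{1\}$ since $H$ has torsion. By Theorem~\ref{thrm:filling}, $E/R$ embeds in $KN'/N'$.

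(b) The image $L_0$ of $K\cap L$ is a normal subgroup of $\overline P$, and is non-trivial by Observation~\ref{obs:prime}. Choose $E$ with $x\in\bar gL_0$ and $y\in L_0$. Identify $x$ and $y$ with the free generators $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ of a subgroup of $\PSL_2(\Z)$, and let $R$ be the kernel of reduction modulo a large prime. Then $R$ avoids $\Omega$, and $E/R$ is a finite simple group in which $y$ is non-trivial. So $y$ normally generates $E/R$. Hence $x\in L_0R$, and $\bar g\in L_0R$.
\end{proof}

\subsection{Systems over finite posets}

Fix a non-trivial normal subgroup $M$ of $G$ with $M\le P$. A \emph{system} over a finite poset $J$ is a family $(N_p)_{p\in J}$ of admissible proper subgroups of $M$ such that $p\le q$ implies $N_p\le N_q$. It is \emph{faithful} if the converse implication also holds. For finite $A\subseteq G$, an \emph{$A$-enlargement} of $(N_p)$ is a system $(N_p')$ with $N_p\le N_p'$ and $N_p'\cap A=N_p\cap A$ for all $p$.

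We will change one subgroup at a time. Put
$$M_p=M\cap\bigcap_{q>p}N_q\text{.}$$
Suppose we replace $N_p$ by the subgroup $N_p'$ that Lemma~\ref{lem:step} gives for some $K\le M_p$ and the finite set $A\setminus N_p$. Then $N_p'\le M$, and $N_p'\le N_q$ for all $q>p$, so the family remains order-preserving. Before each such change we add to $A$ one element of each non-empty set of the form $M\setminus N_q$ or $N_q\setminus N_{q'}$. The result is then an $A$-enlargement in which no new inclusion has appeared.

\begin{lemma}[Separating]\label{lem:separate}
Every system has a faithful $A$-enlargement.
\end{lemma}

\begin{proof}
Call a pair $(p,q)$ \emph{bad} if $p\not\le q$ but $N_p\le N_q$. Choose a bad pair with $p$ maximal. For $p'>p$ we have $p'\not\le q$, so $N_{p'}\not\le N_q$. Observation~\ref{obs:prime} gives $M_p\not\le N_q$, and hence $M_p\not\le N_p$.

If $N_p=N_q$, enlarge $N_p$ using Lemma~\ref{lem:step}(a) with $K=M_p$. Otherwise, enlarge it using Lemma~\ref{lem:step}(b) with $K=M_p$, $L=N_q$ and some $g\in M_p\setminus N_q$, so that $g\in N_qN_p'$. In both cases $N_p'\not\le N_q$. The number of bad pairs has decreased, and we repeat.
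\end{proof}

\begin{lemma}[Absorbing]\label{lem:absorb}
Let $(N_p)$ be a faithful system, let $g\in M$, and let $L\le G$ be normalized by $P$. Suppose that $g\in N_p$ for every $p$ with $L\le N_p$. Then there is a faithful $A$-enlargement $(N_p')$ with $g\in L\cdot\bigcap_{p\in J}N_p'$.
\end{lemma}

\begin{proof}
For an upward closed set $U\subseteq J$, put $K_U=M\cap\bigcap_{q\in U}N_q$, computed in the current system. Start with $U=\{q\mid L\le N_q\}$, for which $g\in K_U$. We add the remaining elements of $J$ to $U$ one at a time, maintaining the condition $g\in LK_U$.

Write $g=lg'$ with $l\in L$ and $g'\in K_U$, and let $p$ be maximal in $J\setminus U$. Then $K_U\le M_p$. No $q\in U$ satisfies $q\le p$, so $K_U\not\le N_p$ by faithfulness and Observation~\ref{obs:prime}. Also $L\not\le N_p$, since $N_p$ has not yet been changed. Use Lemma~\ref{lem:step}(b) to enlarge $N_p$ so that $g'=l'g''$, with $l'\in K_U\cap L$ and $g''\in N_p'$. Then $g''\in K_U\cap N_p'=K_{U\cup\{p\}}$, as required.
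\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thrm:general}
Let $(G,X,\T)$ be a tight action of a countable group, let $P=\langle\T\rangle$, and let $M\le P$ be a non-trivial normal subgroup of $G$. Let $D$ be a countable bounded distributive lattice with $0\ne1$, let $H$ be a countable group, and let $A\subseteq G\setminus\{1\}$ be finite. Then there is an order embedding $I\mapsto M(I)$ of the ideals of $D$ into the normal subgroups of $G$, with $M(D)=M$, such that $N=M(\{0\})$ has the following properties.
\begin{enumerate}
\item Every subgroup $L\le G$ that contains $N$ and is normalized by $P$ either contains $M$ or equals some $M(I)$.
\item $N\cap A=\emptyset$, and $H$ embeds in $M/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every countable group embeds in a non-trivial countable simple group, so we may assume that $H$ is non-trivial and simple. Distributive lattices are locally finite, so $D$ is the union of finite sublattices $\{0,1\}=D_0\subseteq D_1\subseteq\cdots$. Let $J_i$ be the poset of prime ideals of $D_i$. By Birkhoff's representation theorem, $d\mapsto\{p\in J_i\mid d\notin p\}$ is an isomorphism from $D_i$ to the lattice of downward closed subsets of $J_i$. Hence each system $(N_p)$ over $J_i$ has a \emph{valuation} $\nu\colon M\to D_i$, defined by
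$$g\in N_p\iff\nu(g)\in p\qquad(p\in J_i)\text{.}$$
It is invariant under conjugation by $G$, and satisfies $\nu(1)=0$ and $\nu(gh\I)\le\nu(g)\vee\nu(h)$. Passing to an $A'$-enlargement can only lower the valuation, and does not change it on $A'\cap M$.

Write $M=\{g_1,g_2,\dots\}$. A \emph{task} is a pair $(g,\Phi)$ with $g\in M$ and $\Phi\subseteq G$ finite. List the tasks so that each appears infinitely often. Write $\Phi^P$ for the subgroup generated by the $P$-conjugates of $\Phi$. We construct faithful systems $(N_p^i)$ over $J_i$, with valuations $\nu_i$, and finite sets $A_0\subseteq A_1\subseteq\cdots$.

The poset $J_0$ is a point. By Lemma~\ref{lem:step}(a) there is an admissible $N^0\le M$ avoiding $A$, with $H\le M/N^0$. Let $A_0=A\cup\{h_0\}$, where $h_0\in M$ represents a non-trivial element of $H$. At stage $i\ge1$ we do the following.
\begin{enumerate}[label=(\roman*)]
\item For $p\in J_i$ put $N_p=N^{i-1}_{p\cap D_{i-1}}$. This is a system over $J_i$ with valuation $\nu_{i-1}$. Replace it by a faithful $A_{i-1}$-enlargement, using Lemma~\ref{lem:separate}.
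\item Let $(g,\Phi)$ be the $i$th task. If $g\in N_p$ for every $p$ with $\Phi\subseteq N_p$, use Lemma~\ref{lem:absorb} to pass to a further faithful $A_{i-1}$-enlargement with $g\in\Phi^P\cdot\bigcap_pN_p$. Otherwise do nothing. Call the resulting system $(N_p^i)$.
\item For each $p\in J_i$ choose $w_p\in M\setminus N_p^i$ lying in $N_q^i$ for all $q\not\le p$. This is possible by faithfulness and Observation~\ref{obs:prime}. Let $A_i$ consist of $A_{i-1}$, $g_i$ and the $w_p$.
\end{enumerate}

For $g\in M$ the sequence $\nu_i(g)$ is non-increasing, and it is constant once $g\in A_i$. Let $\nu(g)$ be its eventual value, and define
$$M(I)=\{g\in M\mid\nu(g)\in I\}\text{.}$$
This is a normal subgroup of $G$, and $M(D)=M$. In (iii), the value $\nu(w_p)=\nu_i(w_p)$ corresponds to the set $\{q\in J_i\mid q\le p\}$. So every element of $D$ is a finite join of values of $\nu$. It follows that $I$ is the ideal generated by $\nu(M(I))$, and hence that $I\mapsto M(I)$ is an order embedding.

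The subgroup $N=M(\{0\})$ contains $\bigcap_pN_p^i$ for every $i$, and in particular contains $N^0$. It avoids $A_0$, since $\nu=\nu_0=1$ on $A_0\cap M$. So the image of $H$ in $M/N$ is non-trivial, and (2) follows since $H$ is simple.

Now let $L$ be as in (1). First suppose there is $b\in L\setminus M$, and let $g\in M$. For the task $(g,\{b\})$ the condition in (ii) holds vacuously, so $g\in\{b\}^PN\le L$. Thus $M\le L$.

Suppose instead that $L\le M$, and let $I$ be the ideal generated by $\nu(L)$. Clearly $L\le M(I)$. Let $g\in M(I)$, so that $\nu(g)\le\bigvee_{b\in\Phi}\nu(b)$ for some finite $\Phi\subseteq L$. Choose a stage $i$ whose task is $(g,\Phi)$ and for which $\Phi\cup\{g\}\subseteq A_{i-1}$. On these elements the valuation of the system in (ii) agrees with $\nu$. So if $\Phi\subseteq N_p$ then $\nu(b)\in p$ for all $b\in\Phi$, whence $\nu(g)\in p$ and $g\in N_p$. The condition in (ii) therefore holds, and $g\in\Phi^PN\le L$. We conclude that $L=M(I)$.
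\end{proof}

\begin{remark}\label{rmk:uncountable}
Countability of $G$ was used only to list the elements of $M$ and the tasks. If merely $P$ is countable, we may use only the tasks with $\Phi\subseteq P$. The theorem then holds with (1) restricted to subgroups $L\le P$.
\end{remark}

\section{Quotients of $\Vbr$ and $\Fbr$}\label{sec:quotients}

Combining Proposition~\ref{prop:Vbr_tight} with Theorem~\ref{thrm:general}, we obtain our main result.

\begin{theorem}\label{thrm:main}
Let $G$ be $\Vbr$ or $\Fbr$, and let $M\le\Pbr$ be a non-trivial normal subgroup of $G$. Let $D$ be a countable bounded distributive lattice with $0\ne1$, let $H$ be a countable group, and let $A\subseteq G\setminus\{1\}$ be finite. Then $G$ has a normal subgroup $N<M$, disjoint from $A$, such that:
\begin{enumerate}
\item every subgroup of $G/N$ normalized by $\Pbr/N$ either contains $M/N$, or else is contained in $M/N$ and is normal in $G/N$;
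\item the normal subgroups of $G/N$ contained in $M/N$ form a lattice isomorphic to the lattice of ideals of $D$;
\item $H$ embeds in $M/N$. \qed
\end{enumerate}
\end{theorem}

Thus the normal subgroup lattice of $G/N$ is that of $G/M$ placed on top of the ideal lattice of $D$.

\begin{corollary}\label{cor:lattices}
A bounded distributive lattice is isomorphic to the lattice of finitely normally generated proper normal subgroups of some non-trivial quotient of $\Vbr$ if and only if it is countable.
\end{corollary}

\begin{proof}
A countable group has only countably many finitely normally generated subgroups. Conversely, the one-element lattice is realized by $V$. For any other countable $D$, apply Theorem~\ref{thrm:main} with $M=\Pbr$. By Citation~\ref{cit:alt}, the proper normal subgroups of $\Vbr/N$ are those contained in $\Pbr/N$, so they correspond to the ideals of $D$. The finitely normally generated ones are the compact elements of this lattice, which are the principal ideals.
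\end{proof}

\begin{corollary}\label{cor:simple}
For every countable group $H$ there is a normal subgroup $N<\Pbr$ of $\Vbr$, avoiding any given finite set of non-trivial elements, such that $\Pbr/N$ is simple and contains $H$. In particular $\Vbr$ has continuum many pairwise non-isomorphic quotients with exactly three normal subgroups.
\end{corollary}

\begin{proof}
Take $M=\Pbr$ and $D=\{0,1\}$. By parts (1) and (2) of Theorem~\ref{thrm:main}, $\Pbr/N$ is simple. By Citation~\ref{cit:alt} it is the only non-trivial proper normal subgroup of $\Vbr/N$. Each such quotient has countably many finitely generated subgroups, while there are continuum many isomorphism types of finitely generated groups $H$.
\end{proof}

The same argument shows that each lattice with $0\ne1$ in Corollary~\ref{cor:lattices} is realized by continuum many non-isomorphic quotients. Also, given any non-trivial normal subgroup $M$ of $\Pbr$, we can choose $N$ in Corollary~\ref{cor:simple} to avoid some element of $M$. Then $M$ surjects onto $\Pbr/N$. So every non-trivial normal subgroup of $\Pbr$ has a simple quotient containing $H$.

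\begin{example}
Every finite distributive lattice is the lattice of all proper normal subgroups of a quotient of $\Vbr$. Taking $D=\{0\}\cup\{1/n\mid n\ge1\}$, in which every ideal is principal, gives a quotient that satisfies the maximal condition on normal subgroups but has no minimal normal subgroup. Taking $D=\mathbb{Q}\cap[0,1]$ gives a quotient with continuum many normal subgroups, totally ordered by inclusion.
\end{example}

The method also strengthens the SQ-universality theorem of \cite{horbez22}.

\begin{corollary}\label{cor:big}
Let $S$ be a connected orientable surface of infinite type that contains a nondisplaceable finite-type subsurface. For every countable group $H$, some quotient of $\Map(S)$ has a countable simple normal subgroup containing $H$.
\end{corollary}

\begin{proof}
Enlarge the subsurface to a connected one, $\Sigma$, of high enough complexity that $\Map(\widehat\Sigma)$ has no non-trivial finite normal subgroup. By \cite[Section~5]{hull16}, the pure mapping class group of $\widehat\Sigma$ contains a pseudo-Anosov $\hat t$ that generates the stabilizer in $\Map(\widehat\Sigma)$ of its fixed pair. Lift it to $t$ supported on $\Sigma$. By Lemma~\ref{lem:pA_tight}, the conjugacy class $\T$ of $t$ is a tight family for a cobounded action. The group $P=\langle\T\rangle$ is countable, since its elements have finite-type support.

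Suppose $c$ centralizes $\T$, so that $c$ preserves every translate of $\Sigma$. Any essential curve $\gamma$ crosses the boundary of some translate $\Sigma'$. Then $c$ preserves the images of $\partial\Sigma'$ under all powers of the Dehn twist about $\gamma$, which forces $c\gamma=\gamma$. Hence $c=1$ by the Alexander method \cite{hernandez19}. So the action is tight, and we apply Remark~\ref{rmk:uncountable} with $M=P$ and $D=\{0,1\}$.
\end{proof}

Our quotients are direct limits of infinitely many fillings, which suggests the following.

\begin{question}
Is there a normal subgroup $N<\Pbr$ of $\Vbr$ such that $\Pbr/N$ is simple and $\Vbr/N$ is finitely presented?
\end{question}

The only geometric input was a nondisplaceable subsurface. The sphere minus a Cantor set has none, so our method says nothing about its asymptotic mapping class group \cite{funar04}.

\begin{question}
Does the analog of Corollary~\ref{cor:simple} hold for the universal mapping class group of genus zero?
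\end{question}

\end{document}
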